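\documentclass[aps,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\LL}{\mathcal L}
\newcommand{\JJ}{\mathcal J}
\newcommand{\EE}{\mathcal E}
\newcommand{\VV}{\mathcal V}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}

\begin{document}

\title{Higgs Functions of the Next-to-Minimal Composite Higgs Model to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, at every order in the derivative expansion, which electroweak chiral Lagrangians descend from the next-to-minimal composite Higgs model with coset $SO(6)/SO(5)$, and more generally from $SO(N+1)/SO(N)$. CP-even and CP-odd operators are treated together. We prove that a custodially symmetric Lagrangian has this origin if and only if three conditions hold. It is invariant under the singlet shift. The Higgs function of each operator with $k$ chiral vector fields is a homogeneous polynomial of degree $k$ in the sine and cosine of the Higgs angle. It is regular at the electroweak symmetric point. With $k$ replaced by $k+r$, the same criterion gives the exact number $r$ of symmetry-breaking spurions needed to generate an operator. If the conditions are imposed only up to total derivatives, exactly one more solution appears, the Wess--Zumino--Witten term of $SO(6)/SO(5)$. This extends the known $p^4$ matching to all orders and supplies its converse. As applications we derive relations among Higgs and singlet vertices that hold at all orders in the momenta, and relations between triple gauge and Higgs couplings at order $p^6$.
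\end{abstract}

\maketitle

\section{Introduction}

Composite Higgs models explain the lightness of the Higgs boson by making it a pseudo Nambu--Goldstone boson of a strong sector~\cite{KG}. The smallest coset with custodial symmetry is $SO(5)/SO(4)$, the minimal composite Higgs model (MCHM)~\cite{ACP}. The next one, $SO(6)/SO(5)$, contains an additional singlet $s$ and defines the next-to-minimal model (NMCHM)~\cite{GPRS}. Below the resonances, both are described by the Lagrangian of Callan, Coleman, Wess and Zumino (CCWZ)~\cite{CCWZ}.

From the bottom up, the same physics is described by the electroweak (EW) chiral Lagrangian. There each operator carries an arbitrary function of the scalars, its Higgs function. The restrictions that compositeness places on these functions have been found by listing the high energy operators and matching them one by one. This was done at order $p^4$ for the MCHM in Refs.~\cite{CMPR,Sigma,SigmaCP}. Liu, Low and Yin obtained seven coset-independent ``universal relations'' at that order~\cite{LLY}. Qi, Yu and Zhu carried out the CP-even and CP-odd $p^4$ matching for the NMCHM~\cite{QYZ}, and its leading order matching and scalar one-loop divergences were studied in Ref.~\cite{LM}. At higher orders there are operator bases for the $O(N)$ sigma model~\cite{BGYZ} and for the EW chiral Lagrangian~\cite{SXY}. The gauge boson two-point functions in a constant Higgs background are also known for all momenta~\cite{ACP}. To our knowledge there is no general description of the matching beyond $p^4$.

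These results also leave open the converse question: which relations \emph{guarantee} that a low energy Lagrangian comes from the coset? Without gauge fields, the shift symmetry suffices to reconstruct the CCWZ Lagrangian~\cite{Low}. With gauge fields it does not apply directly. The EW sources span only a subalgebra of the global symmetry, and a shift of the Higgs rotates them out of it.

In this work we solve both problems for the cosets $SO(N+1)/SO(N)$ with $N\ge4$. Theorem~\ref{th1} characterizes the image of the matching at every chiral order by three conditions that involve only the low energy Lagrangian. Theorem~\ref{th2} does the same for actions, where the Wess--Zumino--Witten (WZW) term is the only addition. Necessity of the conditions is simple, and our main result is their sufficiency. One of them is the familiar requirement that the theory can be written with a Higgs doublet~\cite{AJM,CCLS}. The proof of sufficiency adapts the standard treatment of subspace varieties~\cite{Kempf}, and total derivatives are handled by the descent method that underlies the theorem of D'Hoker and Weinberg~\cite{DW}.

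Sections~\ref{sec:model} and~\ref{sec:high} define the model and its high energy Lagrangian. Section~\ref{sec:match} gives the matching and states the criterion. Section~\ref{sec:proof} proves it and extends it to actions. Section~\ref{sec:obs} contains the applications, and we conclude in Sec.~\ref{sec:con}. Two appendices treat the descent equations and the WZW term.

\section{Next minimal composite Higgs model}
\label{sec:model}

\subsection{Goldstone field and gauge sources}

Let $G=SO(N+1)$ act on $E=\mathbb R^{N+1}$, with orthonormal basis $e_1,\dots,e_{N+1}$. The NMCHM is $N=5$ and the MCHM is $N=4$. We use the subspaces
\begin{equation}
E_4=\mathrm{span}(e_1,\dots,e_4),\qquad
U=\mathrm{span}(e_4,\dots,e_{N+1}),\qquad
U_\perp=\mathrm{span}(e_5,\dots,e_{N+1}).
\end{equation}
The Goldstone bosons form a unit vector $\Phi=(X,Y)$, with the Higgs doublet in $X\in E_4$ and $Y\in U_\perp$. The external gauge field $A_\mu$ is an antisymmetric matrix, with $D_\mu=\partial_\mu+A_\mu$ and $F_{\mu\nu}=[D_\mu,D_\nu]$. For vectors we write $x\wedge y=xy^T-yx^T$.

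The EW sources lie in the algebra $so(4)$ that acts on $E_4$. As in Ref.~\cite{LLY}, we keep all six of them, so that custodial symmetry is exact. The standard model fields are recovered at the end by dropping two $SU(2)_R$ components.

\subsection{Unitary gauge and vacuum misalignment}

In the unitary gauge $X=\rho\,e_4$ with $\rho>0$. Then $\Phi=n$ is a unit vector in $U$, with $n_4=\rho$. For $a,b,c=1,2,3$ we set $A^{ab}_\mu=-\epsilon^{abc}\Gamma^c_\mu$ and $A^{a4}_\mu=V^a_\mu$. For the standard model fields,
\begin{equation}
\Gamma^a_\mu=\tfrac12\big(gW^a_\mu+g'B_\mu\delta^{a3}\big),\qquad
V^a_\mu=\tfrac12\big(gW^a_\mu-g'B_\mu\delta^{a3}\big).
\label{dict}
\end{equation}
Here $V_\mu$ is the chiral vector field of the EW chiral Lagrangian, and it does not contain the photon. The field $\Gamma_\mu$ is the connection of the unbroken $SO(3)$, with derivative $\nabla_\mu=\partial_\mu+\Gamma_\mu\times$ and curvature $R_{\mu\nu}$. The half sum and half difference of the two $SU(2)$ field strengths are
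\begin{equation}
\sF_{\mu\nu}=R_{\mu\nu}+V_\mu\times V_\nu,\qquad
\sG_{\mu\nu}=\nabla_\mu V_\nu-\nabla_\nu V_\mu .
\end{equation}

The Higgs angle $\theta$ is the polar angle of $n$ in the $(e_4,e_{N+1})$ plane. In the NMCHM,
\begin{equation}
n=(\cos\chi\sin\theta,\ \sin\chi,\ \cos\chi\cos\theta)
=\frac1f\big(h,\ s,\ \sqrt{f^2-h^2-s^2}\big),
\label{coords}
\end{equation}
where $h,s$ are the fields of Ref.~\cite{QYZ}. We take the vacuum at $\chi=0$, $\theta=\theta_0$, with $\xi=v^2/f^2=\sin^2\theta_0$.

\section{High energy effective chiral Lagrangian}
\label{sec:high}

A \emph{high energy Lagrangian} is a $G$-invariant, Lorentz invariant polynomial in $\Phi$, $F_{\mu\nu}$ and their covariant derivatives. Each $D_\mu$ counts as order $p$ and each $F_{\mu\nu}$ as order $p^2$. Neither parity nor CP is imposed. In the gauge $\Phi=e_{N+1}$ this is the general CCWZ Lagrangian.

To include explicit breaking we also allow a spurion $\omega$, an antisymmetric tensor of rank four whose physical value is
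\begin{equation}
\omega_0=e_1\wedge e_2\wedge e_3\wedge e_4 .
\end{equation}
It preserves $SO(4)\times SO(N-3)$, and its covariant derivative vanishes for EW sources. For $N=4$ it is dual to the vector spurion of Ref.~\cite{BCK}. We say that a Lagrangian has $r$ spurions if it is homogeneous of degree $r$ in $\omega$. The strong sector alone corresponds to $r=0$. Since $\omega_0$ has a fixed norm, the class with $r+2$ spurions reproduces everything that the class with $r$ does.

The Sigma parametrization of Refs.~\cite{Sigma,QYZ} uses $W_{\mu\nu}$ and $B_{\mu\nu}$ as separate building blocks. These are the two chiral halves $\frac12(F^{AB}\pm\frac12\omega^{ABCD}F_{CD})$. Operators built from them are therefore included here, with at most one spurion per field strength.

\section{Matching to EW chiral Lagrangian}
\label{sec:match}

\subsection{Low energy Lagrangian}

A \emph{low energy Lagrangian} is a Lorentz and $SO(3)$ invariant polynomial in $V_\mu$, $R_{\mu\nu}$, their $\nabla$-derivatives, and the derivatives of $n$. Its coefficients, the Higgs functions, are real analytic in $n$ near the vacuum. This is the general custodial EW chiral Lagrangian with a Higgs boson and $N-4$ singlets. We sort it by the number of chiral vector fields,
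\begin{equation}
\LL=\sum_k\LL_k,\qquad \LL_k(n,\Gamma,tV)=t^k\LL_k(n,\Gamma,V).
\end{equation}

The three eaten Goldstone bosons are restored by an $SO(4)$ gauge transformation. With $\rho=|X|$ and $\hat x=X/\rho$, this amounts to replacing $V_\mu$ by $D_\mu\hat x$, replacing $\epsilon_{abc}$ by $\epsilon_{\alpha\beta\gamma\delta}\hat x^\delta$, and projecting the indices of $D_\mu$-derivatives and of $F_{\mu\nu}$ orthogonally to $\hat x$. The result is a gauge invariant function $\LL(A,\Phi)$ for $X\ne0$.

\subsection{Matching at any order}

The \emph{matching} of a high energy Lagrangian is its value for $A\in so(4)$ and $\omega=\omega_0$ in the unitary gauge. It is useful to replace $e_4$ by an arbitrary constant vector $u\in U$:
\begin{equation}
A_\mu(u)=\Gamma_\mu+V^a_\mu\,e_a\wedge u,\qquad
\omega(u)=e_1\wedge e_2\wedge e_3\wedge u,\qquad \Phi=n .
\label{Au}
\end{equation}
Write a vector of $E$ as $(x,y)$, with $x\in\mathbb R^3$ and $y\in U$. Then
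\begin{align}
D_\mu(x,y)&=\big(\nabla_\mu x+(u\cdot y)V_\mu,\ \ \partial_\mu y-(V_\mu\cdot x)\,u\big),\nonumber\\
F_{\mu\nu}(x,y)&=\big((R_{\mu\nu}+u^2\,V_\mu\times V_\nu)\times x+(u\cdot y)\,\sG_{\mu\nu},\ \ -(\sG_{\mu\nu}\cdot x)\,u\big).
\label{rule}
\end{align}
Iterating these rules from $\Phi=(0,n)$ and setting $u=e_4$ matches any operator. For example,
\begin{align}
D_\mu\Phi\cdot D_\nu\Phi&=\rho^2\,V_\mu\cdot V_\nu+\partial_\mu n\cdot\partial_\nu n,\qquad
(F_{\mu\nu}\Phi)^2=\rho^2\,\sG_{\mu\nu}^2,\nonumber\\
D^\mu\Phi\cdot F_{\mu\nu}D^\nu\Phi&=-\rho^2\,\sF_{\mu\nu}\cdot(V^\mu\times V^\nu)+2\rho\,\partial^\nu\!\rho\ V^\mu\cdot\sG_{\mu\nu}.
\end{align}

\subsection{The criterion}

Let $\partial_\theta$ generate a constant shift of $\theta$, with $\Gamma$ and $V$ held fixed. For a given $r\ge0$, consider the following conditions.
\begin{itemize}
\item[(C1)] $\LL$ is invariant under infinitesimal rigid rotations of $U_\perp$. In the NMCHM this is the shift symmetry of the singlet.
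\item[(C2)] For every $k$,
\begin{equation}
\prod_{j=0}^{k+r}\Big[\partial_\theta-i(k+r-2j)\Big]\LL_k=0 .
\label{C2}
\end{equation}
That is, every Higgs function in $\LL_k$ is a homogeneous polynomial of degree $k+r$ in $\cos\theta$ and $\sin\theta$.
\item[(C3)] With the Goldstone bosons restored, $\LL$ is analytic at $X=0$.
\end{itemize}
By Lemma~\ref{lem1} below, (C1) and (C2) make the Higgs functions polynomial in $n$. The continuation from the vacuum to $X=0$ in (C3) is therefore unambiguous.

\begin{theorem}\label{th1}
Let $N\ge4$ and $r\ge0$. A low energy Lagrangian of any chiral order is the matching of a high energy Lagrangian of the same order, with $r$ spurions, if and only if it satisfies {\rm (C1)--(C3)}. For $r=0$ the high energy Lagrangian is unique through order $p^6$.
\end{theorem}

The degree in Eq.~\eqref{C2} does not grow with the number of derivatives. None of the conditions can be dropped. For $N=5$ and $r=0$, the term $s^2$ violates only (C1), the term $\rho^4V_\mu^2$ violates only (C2), and the term $\rho^2V_\mu^2=(DX)^2-(X\cdot DX)^2/\rho^2$ violates only (C3).

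\section{Higgs functions at the EW scale}
\label{sec:proof}

Throughout this section, a polynomial in a field means a polynomial in the field and finitely many of its derivatives at one point.

\subsection{Higgs functions as tensors}

\begin{lemma}\label{lem1}
Conditions {\rm (C1)} and {\rm (C2)} hold if and only if $\LL_k=P_k(n;e_4)$ for every $k$. Here $P_k(n;u)$ is a polynomial in $n,\Gamma,V$ that is homogeneous of degree $k+r$ in $u\in U$ and invariant under simultaneous $SO(U)$ rotations of $n$ and $u$.
\end{lemma}

\begin{proof}
For such a $P_k$, rotating $n$ is the same as rotating $u$ backwards. This gives (C1) and (C2).

Conversely, for a unit vector $m\in U_\perp$ let $J_m$ generate rotations of $n$ in the $(e_4,m)$ plane. By (C1), the annihilator of $\LL_k$ in the enveloping algebra of $so(U)$ is stable under $SO(U_\perp)$. Hence Eq.~\eqref{C2} holds with $\partial_\theta$ replaced by any $J_m$. By the Poincar\'e--Birkhoff--Witt theorem and (C1), the multiplet generated by $\LL_k$ is spanned by the functions $J_m^{\,j}\LL_k$. Equation~\eqref{C2} allows us to take $j\le k+r$, so the multiplet is finite dimensional.

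The multiplet is generated by an $so(U_\perp)$ singlet, so it is a sum of traceless symmetric tensors. (For $N=4$ this follows directly from Eq.~\eqref{C2}.) The singlet in a tensor of rank $l$ contains the frequency $l$ under $\partial_\theta$. Only $l=k+r,\,k+r-2,\dots$ can therefore occur, and these are the harmonics of a homogeneous polynomial of degree $k+r$ in $u$. Finally, a covariant tensor is fixed by its value at one point $n$ of the sphere. Rotating that value extends it to a polynomial on the whole sphere.
\end{proof}

Necessity in Theorem~\ref{th1} follows. Evaluate a high energy Lagrangian on the configuration~\eqref{Au}. Each $V$ and each $\omega$ brings one factor of $u$, and $SO(U)\subset G$ rotates $n$ and $u$ together. This gives the $P_k$ of Lemma~\ref{lem1}. Condition (C3) holds because the Lagrangian is a polynomial in $\Phi$.

\subsection{Reconstruction of the high energy Lagrangian}

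An \emph{extension} of $\LL$ is a polynomial in $A\in so(N+1)$, $\Phi$ and a constant $\omega$ with three properties. It has degree $r$ in $\omega$, it is invariant under rigid $G$, and it equals $\LL(A,\Phi)$ for $A\in so(4)$ and $\omega=\omega_0$.

Let $GL(N+1)$ act on the internal indices of $A$ and $\omega$ only, and decompose polynomials according to Young diagrams. The component with a given diagram vanishes on the tensors of every four-plane exactly when the diagram has more than four rows~\cite{Weyl}. The group $G$ moves $E_4$ to every real four-plane. Hence
\begin{equation}
\text{an invariant restricts to zero}\iff\text{all its diagrams have more than four rows.}
\label{kernel}
\end{equation}
Dropping these diagrams from an extension gives the \emph{reduced} extension, which is unique. It is therefore real, has the chiral order of $\LL$, and is Lorentz invariant if $\LL$ is. The projection commutes with spacetime derivatives and with variations of the fields, if variations of $A$ are counted as further tensors. Linear identities built from these operations thus pass from $\LL$ to its reduced extension.

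\begin{proposition}
If $\LL$ satisfies {\rm (C1)--(C3)}, it has an extension. This holds in any spacetime dimension and without assuming Lorentz invariance.
\end{proposition}

\begin{proof}
\emph{Step 1: $\LL$ is a polynomial.} By Lemma~\ref{lem1} and the rules for restoring the Goldstone bosons,
\begin{equation}
(X\cdot X)^m\LL=Q_0+\rho\,Q_1
\end{equation}
for some $m$ and some polynomials $Q_0,Q_1$ in $A$ and $\Phi$. By (C3), $\rho Q_1$ is analytic at $X=0$. Since $X\cdot X$ is an irreducible power series, $(X\cdot X)Q_1^2$ is a square only if $Q_1=0$. Every component of the complex hypersurface $X\cdot X=0$ passes through real points with $X=0$, so (C3) also excludes a pole of $Q_0/(X\cdot X)^m$. Thus $\LL$ is a polynomial, and we may complexify all fields.

Next we show that
\begin{equation}
\LL(\sigma A\sigma^T,\sigma\Phi)=(\det\sigma|_{E_4})^r\,\LL(A,\Phi),\qquad
\sigma\in S\big(O(4)\times O(N-3)\big).
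\label{disc}
\end{equation}
For the identity component this follows from gauge invariance and (C1). For the other component, take the rotation by $\pi$ in the $(e_4,e_5)$ plane. It sends $V\to-V$, and $P_k(\sigma n;e_4)=P_k(n;-e_4)$. Hence $\LL_k$ acquires the sign $(-1)^k(-1)^{k+r}=(-1)^r$. Gauge invariance extends this identity away from the unitary gauge.

\emph{Step 2: moving the four-plane.} Let $M$ be a constant complex $(N+1)\times4$ matrix, let $\gamma=M^TM$, and let $\hat A$ be an antisymmetric $4\times4$ gauge field. If $\det\gamma\neq0$, we can write $M=g\,\iota\,b$. Here $g\in G_{\mathbb C}$, $b\in GL(4)$, and $\iota$ is the inclusion of $E_4$. Define
\begin{equation}
\Psi(M,\hat A,\Phi)=(\det b)^r\,\LL\big(b\hat Ab^T,\ g^{-1}\Phi\big).
\end{equation}
The pair $(g,b)$ is ambiguous only by the complexification of the group in Eq.~\eqref{disc}, and $\Psi$ is insensitive to this choice. So $\Psi$ is a regular function on the region $\det\gamma\ne0$:
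\begin{equation}
\Psi=Q/(\det\gamma)^m,
\end{equation}
with $Q$ a polynomial and $m\geq0$ chosen minimal. By construction, for $g\in G_{\mathbb C}$ and $b\in GL(4)$,
\begin{equation}
\Psi\big(gMb^{-1},\ b\hat Ab^T,\ g\Phi\big)=(\det b)^{-r}\,\Psi(M,\hat A,\Phi).
\label{cov}
\end{equation}

\emph{Step 3: there is no pole.} Suppose $m\ge1$. The locus $\operatorname{rank}M\le3$ has codimension $N-2\ge2$, and outside it the map $M\mapsto\gamma$ is a submersion. The matrices with $\operatorname{rank}M=4$ and $\operatorname{rank}\gamma=3$ are therefore dense in the hypersurface $\det\gamma=0$, and $\det\gamma$ has a simple zero there. By Witt's theorem they form one orbit of $G_{\mathbb C}\times GL(4)$. It suffices to show that $Q$ vanishes at one such $M$, for all $\hat A$ and $\Phi$. Equation~\eqref{cov} then makes $Q$ divisible by $\det\gamma$, which contradicts minimality.

Take
\begin{equation}
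M_\tau=(e_1,e_2,e_3,u_\tau),\qquad u_\tau=e_4+\tau e_{N+1},\qquad \det\gamma=1+\tau^2,
\end{equation}
and let $\tau\to i$. For $\tau\ne\pm i$ put $\lambda=\sqrt{1+\tau^2}$ and $b=\mathrm{diag}(1,1,1,\lambda)$, and choose a complex rotation $g$ of $U$ with $ge_4=u_\tau/\lambda$. For $\Phi=n\in U$ and $\hat A=(\Gamma,V)$, Lemma~\ref{lem1} gives
\begin{equation}
\Psi=\sum_k\lambda^{k+r}P_k(g^{-1}n;e_4)=\sum_kP_k(n;u_\tau).
\label{finite}
\end{equation}
This stays finite as $\tau\to i$.

To reach a general $\Phi$, apply the gauge transformation $e^\Lambda$ with $\Lambda=\pi^a(x)\,e_a\wedge u_\tau$ to $\Phi$ and to $A=M_\tau\hat AM_\tau^T$. For $\tau\ne\pm i$ it leaves $\Psi$ unchanged, because $g^{-1}\Lambda g$ lies in the complexified $so(4)$. In terms of hatted fields, the commutator is $\hat A_1\gamma\hat A_2-\hat A_2\gamma\hat A_1$, which is polynomial in $\tau$. The transformed $\hat A$ therefore has a limit at $\tau=i$, and the transformation remains invertible there. At $\tau=i$, with $u=u_i$ and $\pi=\pi^ae_a$,
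\begin{equation}
e^\Lambda n=n+(u\cdot n)\big(\pi-\tfrac12\pi^2u\big).
\end{equation}
For $u\cdot n\neq0$, the pair $(\pi,n)$ gives local coordinates on the complex sphere. The transformed fields and their derivatives thus fill an open set. On this set $Q=\lim_{\tau\to i}(1+\tau^2)^m\Psi=0$ by Eq.~\eqref{finite}. Hence $Q$ vanishes identically at $M_i$, as required. We conclude that $m=0$.

\emph{Step 4: removing the frame.} Let $w$ be the component of an antisymmetric rank-four tensor on $\mathbb C^4$, so that $w\to(\det b)\,w$. By Eq.~\eqref{cov}, $w^r\Psi$ is a $GL(4)$-invariant polynomial. The first fundamental theorem for $GL(4)$ states that such invariants are linear combinations of complete contractions of upper with lower indices~\cite{Weyl}. All upper indices are carried by $\hat A$ and $w$, and all lower ones by $M$. Therefore $w^r\Psi$ is a polynomial in $\Phi$ and in
\begin{equation}
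A=M\hat AM^T,\qquad \omega=w\,M_1\wedge M_2\wedge M_3\wedge M_4,
\end{equation}
where $M_1,\dots,M_4$ are the columns of $M$. We average this polynomial over the compact group $G$. By Eq.~\eqref{cov}, its value at $M=\iota$, $w=1$ remains $\LL$. It is an extension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Necessity was shown above. For sufficiency, take the reduced extension of $\LL$ and evaluate it at $x$ in the Fock--Schwinger gauge $(x'-x)^\mu A_\mu(x')=0$. In this gauge the derivatives of $\Phi$ at $x$ are its symmetrized covariant derivatives. Those of $A$ are linear in the symmetrized covariant derivatives of $F$. The result is thus a high energy Lagrangian with $r$ spurions. For $A\in so(4)$ the transformation to this gauge lies in $SO(4)$, so the matching is $\LL$.

The ambiguity is given by Eq.~\eqref{kernel}, applied to $\omega$ and the symmetrized derivatives of $F$. For $r=0$, a diagram with five rows requires at least three field strengths, and hence order $p^6$ or higher. At order $p^6$ the three field strengths are undifferentiated, and every Lorentz singlet of three two-forms is totally antisymmetric. Their internal indices therefore lie in $\Lambda^3(\Lambda^2E)$, whose diagrams are $(3,1,1,1)$ and $(2,2,2)$. Neither has more than four rows.
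\end{proof}

\subsection{Total derivatives and the WZW term}

An action can satisfy the conditions even when none of its Lagrangians does. Let $\JJ^\mu=\delta\LL/\delta A_\mu$ and $\EE=\delta\LL/\delta\Phi$ be the Euler--Lagrange derivatives, with the Goldstone bosons restored. We write $\LL\simeq\LL'$ when these agree, that is, when $\LL-\LL'$ is locally a total derivative.

For $N=5$, let $R^{ab}=-\epsilon^{abc}R^c$ be the curvature two-form and define
\begin{equation}
\LL_{\rm WZW}\,d^4x=(n_6\,dn_5-n_5\,dn_6)\wedge\epsilon_{abc}
\Big[R^{ab}+\frac{2\rho^2-1}{3}\,V^a\wedge V^b\Big]\wedge V^c .
\label{wzw}
\end{equation}
Appendix~\ref{app:wzw} shows that this is a gauged form of the WZW term of the NMCHM~\cite{GPRS,DG,BK}.

\begin{theorem}\label{th2}
A low energy Lagrangian of any chiral order satisfies {\rm (C1)} and {\rm (C2)} up to $\simeq$, with $\JJ^\mu$ and $\EE$ analytic at $X=0$, if and only if
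\begin{equation}
\LL\simeq\LL_{\rm matched}+\kappa\,\LL_{\rm WZW}.
\end{equation}
Here $\LL_{\rm matched}$ is the matching of a high energy Lagrangian with $r$ spurions. The constant $\kappa$ is unique, and the last term is absent unless $N=5$, $r$ is even and the order is $p^4$.
\end{theorem}

\begin{proof}
The ``if'' part follows from Theorem~\ref{th1} and Appendix~\ref{app:wzw}. The converse has three steps.

\emph{Step 1: the currents extend.} Let the fields depend on an auxiliary coordinate $y$, introduce a component $A_y$, and form the gauge invariant
\begin{align}
K&=\langle F_{y\mu},\JJ^\mu\rangle+D_y\Phi\cdot\EE\nonumber\\
&=\langle\partial_yA_\mu,\JJ^\mu\rangle+\partial_y\Phi\cdot\EE-\partial_\mu\langle A_y,\JJ^\mu\rangle .
\end{align}
The brackets denote the contraction of adjoint indices. The second line uses the Noether identity $\langle\Lambda,D_\mu\JJ^\mu\rangle+\Lambda\Phi\cdot\EE=0$, valid for $\Lambda\in so(4)$.

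In the unitary gauge, the second line contains only the Euler--Lagrange derivatives with respect to $\Gamma$, $V$ and $n$. The map $\LL\mapsto K$ annihilates total derivatives and commutes with rigid rotations of $n$. It also preserves the number of $V$'s, when $V_y$ is counted as one. Hence $K$ satisfies (C1) and (C2) exactly, and it satisfies (C3) by assumption. The Proposition, applied in five dimensions, gives an extension of $K$. Setting $A_y=0$ shows that $\JJ^\mu$ and $\EE$ are polynomials with $G$-covariant reduced extensions.

\emph{Step 2: vanishing gauge field.} At $A=0$, $\EE$ is an Euler--Lagrange expression and so obeys the Helmholtz integrability conditions. These are linear, so the reduced extension obeys them too. By Lemma~\ref{lem2}(b) of Appendix~\ref{app:descent}, the extension derives from a $G$-invariant polynomial plus, for $N=5$, a WZW term with a unique invariant coefficient $\kappa(\omega)$. For odd $r$ we have $\kappa(\omega_0)=0$, because $-\omega_0$ lies in the $G$-orbit of $\omega_0$. We make the polynomial gauge covariant and subtract its matching from $\LL$, together with $\kappa(\omega_0)\LL_{\rm WZW}$, normalized as in Appendix~\ref{app:wzw}. The remainder, again called $\LL$, satisfies the hypotheses and has $\EE=0$ at $A=0$.

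\emph{Step 3: induction on the degree in $A$.} We now have
\begin{equation}
\LL\simeq\int_0^1dt\,\langle A_\mu,\JJ^\mu(tA,\Phi)\rangle .
\end{equation}
By Step 1 the right side has a reduced extension. Let $\tilde\LL^{(j)}$, with $j\ge1$, be its part of lowest degree in $A$ that is not a total derivative. Let $\tilde\JJ^\mu=\delta\tilde\LL^{(j)}/\delta A_\mu$.

At lowest order in $A$, gauge covariance and the Noether identity say that $\tilde\JJ^\mu$ is invariant under $A_\mu\to A_\mu+\partial_\mu\Lambda$ and that $\partial_\mu\tilde\JJ^\mu=0$. Both statements hold for $so(4)$ fields, and hence for the reduced extension. So $\tilde\JJ^\mu$ depends on $A$ only through $F^{\rm lin}_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$. Lemma~\ref{lem2}(a) gives $\tilde\JJ^\mu=\partial_\nu\mathcal M^{\nu\mu}$, where $\mathcal M$ is an antisymmetric covariant polynomial in $F^{\rm lin}$, $\Phi$ and $\omega$. Therefore
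\begin{equation}
\tilde\LL^{(j)}\simeq\frac1j\langle A_\mu,\tilde\JJ^\mu\rangle
\simeq-\frac1{2j}\langle F^{\rm lin}_{\nu\mu},\mathcal M^{\nu\mu}\rangle .
\end{equation}
Replacing $F^{\rm lin}$ by $F$ and $\partial$ by $D$ turns the last expression into a high energy Lagrangian. After we subtract its matching, the remainder starts at degree $j+1$. The degree cannot exceed the chiral order, so the procedure terminates.
\end{proof}

\section{Connection to physical observables}
\label{sec:obs}

We now take $N=5$. Two reflections will be useful. The element $-1\in SO(4)$ makes every matched action even under $\theta\to-\theta$. By Eq.~\eqref{disc}, the element $\mathrm{diag}(-1,-1,-1,1,-1,1)$ gives it the parity $(-1)^r$ under $(V,\chi)\to(-V,-\chi)$. The term~\eqref{wzw} is even under both.

\subsection{Two-gauge-boson vertices for all momenta}

Let $r=0$, and expand in the canonical fields $\hat h=f(\theta-\theta_0)$ and $\hat s=f\chi$. For a fixed pair of gauge bosons, let $\VV_h(q)$, $\VV_{hh}(q_1,q_2)$, and so on denote the vertices with the indicated scalars. The gauge boson momenta and all Lorentz indices are arbitrary and are suppressed. A leg $\hat h$ of zero momentum acts as $f^{-1}\partial/\partial\theta_0$.

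The $\Gamma\Gamma$ vertices have $k=0$, so they are invariant under all rotations of $n$. They vanish for one scalar, they obey $\VV_{hh}=\VV_{ss}$, and they vanish when a scalar has zero momentum. The $\Gamma V$ vertices have $k=1$ and are odd in $\hat s$, whereas the $\Gamma\Gamma$ and $VV$ vertices are even. Equation~\eqref{dict} then gives, for all momenta,
\begin{equation}
\VV_{h\gamma\gamma}=\VV_{hZ\gamma}=\VV_{s\gamma\gamma}=0,\qquad
\VV_{ss\gamma\gamma}=\VV_{hh\gamma\gamma}.
\end{equation}
The first two zeros are the off-shell forms of known selection rules~\cite{SILH,ACDG}.

For $k=2$ and $\chi=0$, condition (C2) gives $\LL_2=a+b\cos2\theta+c\sin2\theta$. The coefficients contain $\theta$ only through its derivatives. By the first reflection, $a$ and $b$ are even in these derivatives and $c$ is odd. Hence $\VV_h\propto\sin2\theta_0$ at every order. The same argument for $k=1$ gives $\VV_s\propto\cos\theta_0$.

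Finally, (C1) is invariance under $\delta\chi=\alpha\cos\theta$, $\delta\theta=\alpha\tan\chi\sin\theta$. At first order in $\hat s$ it gives $f\cos\theta_0\,\VV_{ss}(q,0)+\sin\theta_0\,\VV_h(q)=0$. Together, these results give
\begin{equation}
\VV_{hh}(q,0)=\frac{1-2\xi}{v\sqrt{1-\xi}}\,\VV_h(q),\qquad
\VV_{ss}(q,0)=\frac{-\xi}{v\sqrt{1-\xi}}\,\VV_h(q),\qquad
\VV_{sh}(q,0)=\frac{-\xi}{v\sqrt{1-\xi}}\,\VV_s(q).
\label{soft}
\end{equation}
These relations hold for every tensor structure, CP-even or CP-odd, at every order in the momenta. At order $p^2$, the first one reproduces the ratio of the known couplings $b_h=2\sqrt{1-\xi}$ and $b_{2h}=1-2\xi$~\cite{LLY}.

\subsection{Spurion order of the $p^4$ couplings}

Consider $a\,\sF^2+b\,\sF\cdot\sG+c\,\sG^2$. By (C1), the coefficients depend only on $\rho$. The combinations $\sF^2+\sG^2$ and $\sF\cdot\sG$ do not depend on $\hat x$, while $\sG^2=(F\hat x)^2$. So (C3) requires even functions with $a(0)=c(0)$. The three operators start at $k=0,1,2$. Condition (C2) thus bounds the degrees of $a,b,c$ by $r$, $r+1$, $r+2$ and fixes their parities. By Theorem~\ref{th1}, the complete solution up to two spurions is
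\begin{equation}
\begin{array}{c|c|c}
r=0&r=1&\text{new at }r=2\\ \hline
\ \sF^2+\sG^2,\quad \rho^2\sG^2\ &\ \sF\cdot\sG,\quad\rho^2\,\sF\cdot\sG\ &\ \rho^2\sF^2,\quad\rho^4\sG^2\
\end{array}
\end{equation}
In the notation of Ref.~\cite{QYZ}, the coefficient of $\rho^2\sF^2$ is $\bar c_1-\bar c_{B\Sigma}-\bar c_{W\Sigma}$. This is the combination that produces $h\gamma\gamma$ there, and it requires two spurions. The $hZ\gamma$ coupling requires one.

The operators $\mathcal O_3$, $\mathcal O_4^-$ and $\mathcal O_5^-$ of the Omega basis in Ref.~\cite{QYZ} are carried over from the MCHM. At $s=0$ they are odd in $V$, so an $SO(6)$-invariant strong sector cannot generate them.

\subsection{Triple gauge and Higgs couplings at order $p^6$}

Let $r=0$, and consider the CP-even operators with three field strengths. They are built from the totally symmetric bracket $[ABC]=\epsilon_{abc}A^a{}_\mu{}^\nu B^b{}_\nu{}^\lambda C^c{}_\lambda{}^\mu$. A general custodial Lagrangian contains four such operators, each with an arbitrary Higgs function.

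Conditions (C1) and (C2), with evenness in $\rho$, remove $[\sF\sF\sG]$ and $[\sG\sG\sG]$. They leave a constant coefficient for $[\sF\sF\sF]$ and a linear function of $\rho^2$ for $[\sF\sG\sG]$. The term $\rho^2[\sF\sG\sG]$ is proportional to $X^TFFFX$ and is regular. By (C3), the remaining terms must be independent of $\hat x$. The general solution is therefore
\begin{equation}
\alpha\big([\sF\sF\sF]+3[\sF\sG\sG]\big)+\beta\rho^2[\sF\sG\sG].
\end{equation}

We now insert Eq.~\eqref{dict}. The terms with two charged and one neutral field strength contain the neutral fields in the combination
\begin{equation}
(6\alpha+\beta\rho^2)\,eA_{\mu\nu}+\Big[6\alpha+\beta\rho^2\Big(1+\frac1{2c_W^2}\Big)\Big]gc_WZ_{\mu\nu},
\end{equation}
where $A_{\mu\nu}$ now denotes the photon field strength and $c_W=\cos\theta_W$. Up to a common factor, the two coefficients are the anomalous couplings $\lambda_\gamma(h)$ and $\lambda_Z(h)$. In terms of their vacuum values $\lambda_\gamma$ and $\lambda_Z$,
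\begin{align}
\lambda_\gamma(h)&=\lambda_\gamma+2c_W^2\,(\lambda_Z-\lambda_\gamma)\Big(\frac{h^2}{v^2}-1\Big),\nonumber\\
\lambda_Z(h)&=\lambda_Z+(1+2c_W^2)\,(\lambda_Z-\lambda_\gamma)\Big(\frac{h^2}{v^2}-1\Big),
\end{align}
with $h=f\cos\chi\sin\theta$. In this class of operators, all couplings of Higgs bosons and singlets to $WW\gamma$ and $WWZ$ are fixed by $\xi$ and the single difference $\lambda_Z-\lambda_\gamma$. The CP-odd operators follow by dualizing one field strength.

\section{Conclusions}
\label{sec:con}

We have determined the image of the matching from $SO(N+1)/SO(N)$ to the custodial EW chiral Lagrangian at every order. The main results are the following.
\begin{itemize}
\item Conditions (C1)--(C3) are necessary and sufficient. Every relation that the coset imposes on the low energy couplings is a consequence of them.
\item For a regular Lagrangian with the singlet shift symmetry, the smallest $r$ that satisfies Eq.~\eqref{C2} is exactly the smallest number of spurions that can generate it.
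\item Up to total derivatives, the WZW term of the NMCHM is the only additional solution.
\item The matching of the strong sector Lagrangian loses no information through order $p^6$. Its kernel at any order is given by Eq.~\eqref{kernel}.
\end{itemize}

Like the earlier $p^4$ relations, the criterion concerns local Lagrangians written in the sigma model variables, with external gauge fields. A Lagrangian given in another field basis is equivalent to a matched one exactly when some field redefinition brings it to a form that satisfies the criterion. We have not given a test on the $S$-matrix itself. Fermions, spurions that break custodial symmetry or the singlet shift, and the quantization of $\kappa$ are also outside our scope.

\appendix

\section{Descent equations}
\label{app:descent}

\begin{lemma}\label{lem2}
Let $N\ge4$. Consider Lorentz and $G$-covariant polynomials in $\Phi\in S^N$ and a constant $\omega$.

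{\rm (a)} Allow also a polynomial dependence on $F^{\rm lin}$. If $\partial_\mu\JJ^\mu=0$ identically, then $\JJ^\mu=\partial_\nu\mathcal M^{\nu\mu}$, with $\mathcal M$ antisymmetric and of the same type.

{\rm (b)} If $\EE$ is locally an Euler--Lagrange expression, it derives from an invariant polynomial Lagrangian plus, for $N=5$ only, a unique multiple of the WZW term.
\end{lemma}

Part (b) is the theorem of Ref.~\cite{DW} with a spurion added. We give a common proof of both parts.

\begin{proof}
Let $\Omega^{p,q}$ be the forms of degree $p$ in $dx$ and degree $q$ in $\delta\Phi$ and its derivatives. The differentials $d$ and $\delta$ anticommute, and $\delta$ varies $\Phi$ only. We use two standard properties of this bicomplex~\cite{Anderson}.

(i) For $q\ge1$, a $d$-closed form with $p<4$ is $d$-exact, and a locally $d$-exact form with $p=4$ is globally exact. To see this, filter by the number of derivatives acting on $\delta\Phi$. The leading part of $d$ multiplies by $P_\mu dx^\mu$, where $P$ is the total momentum of the $\delta\Phi$'s. This is a Koszul differential, exact below the top degree, and it is linear over the coefficient functions. The argument is therefore global on $S^N$ and is unaffected by $F^{\rm lin}$.

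(ii) The cohomology of $\delta$ in degree $q$ is $H^q(S^N)$ times the $\Phi$-independent forms. This follows by scaling the derivatives of $\Phi$ to zero.

At each step we can average over $G$ and project onto Lorentz singlets of the given chiral order and the given degrees in $F^{\rm lin}$ and $\omega$. The resulting $G$-covariant forms are polynomial in $\Phi$.

For (a), let $\alpha\in\Omega^{3,0}$ be the closed form dual to $\JJ^\mu$. By (i), there are $\alpha_q\in\Omega^{3-q,q}$ with
\begin{equation}
\delta\alpha=d\alpha_1,\qquad \delta\alpha_1=d\alpha_2,\qquad \delta\alpha_2=d\alpha_3,\qquad \delta\alpha_3=0 .
\end{equation}
Since $H^q(S^N)=0$ for $q=1,2,3$, property (ii) gives in turn
\begin{equation}
\alpha_3=\delta\beta_3,\qquad \alpha_2=-d\beta_3+\delta\beta_2,\qquad \alpha_1=-d\beta_2+\delta\beta_1,\qquad \alpha=-d\beta_1+\alpha_0,
\end{equation}
where $\alpha_0$ is closed and independent of $\Phi$. We now use the covariant Poincar\'e lemma~\cite{BBH}. It states that a closed form of degree below four, built from abelian field strengths and their derivatives, is $d$ of such a form plus a polynomial in the two-forms $F^{\rm lin}$ and in $dx^\mu$. In degree three that polynomial consists of terms $F^{\rm lin}\wedge dx^\mu$ and $dx^\mu\wedge dx^\nu\wedge dx^\lambda$, which contain no Lorentz singlet. Hence $\alpha$ is exact in the required class.

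For (b), let $\alpha=\EE\cdot\delta\Phi\,d^4x\in\Omega^{4,1}$. By assumption $\delta\alpha$ is locally $d$-exact. Property (i) then gives a descent that ends in a $\delta$-closed form in $\Omega^{0,5}$. On the way back, the obstructions lie in $H^q(S^N)$ times the constant $(5-q)$-forms in $dx$, for $1\le q\le5$. Lorentz invariance leaves only $q=1$ and $q=5$. So there is an obstruction only for $N=5$, where it is a multiple of the volume class.

The volume form of $S^5$ is closed under $d+\delta$. Its $(4,1)$ component is the variation of the WZW term, and its $(0,5)$ component represents the volume class. Subtracting a unique multiple of it removes the obstruction. We are left with $\alpha=\delta(\LL\,d^4x)+d\beta$ for a globally defined invariant $\LL$.
\end{proof}

\section{The WZW term}
\label{app:wzw}

The first factor in Eq.~\eqref{wzw} is $-u\cdot(n\times dn)$ at $u=e_4$, and $2\rho^2-1$ is $2(u\cdot n)^2-u^2$. The terms with $k=1$ and $k=3$ thus have degrees $1$ and $3$ in $u$. By Lemma~\ref{lem1}, they satisfy (C1) and (C2) for $r=0$, and hence for every even $r$.

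Write $(n_5,n_6)=\sqrt{1-\rho^2}\,(\sin\eta,\cos\eta)$, and omit wedge signs. We use $F^{ab}=R^{ab}-V^aV^b$ and $F^{a4}=\nabla V^a$, together with $DX^a=\rho V^a$. Then $\LL_{\rm WZW}\,d^4x=d\eta\,\Theta$, where
\begin{align}
\Theta&=(1-\rho^2)\,\epsilon_{abc}\Big[F^{ab}+\tfrac23(1+\rho^2)V^aV^b\Big]V^c\nonumber\\
&=\epsilon_{abc}\Big[R^{ab}-\tfrac13V^aV^b\Big]V^c
-\epsilon_{\alpha\beta\gamma\delta}\Big[F^{\alpha\beta}+\tfrac23DX^\alpha DX^\beta\Big]DX^\gamma X^\delta .
\end{align}
Greek indices here run over $E_4$. The exterior derivative of the first term in the second line is
\begin{equation}
\epsilon_{abc}F^{ab}F^{c4}=\tfrac14\epsilon_{\alpha\beta\gamma\delta}F^{\alpha\beta}F^{\gamma\delta}.
\end{equation}
So $d\Theta$ is a polynomial in $X$ and $A$. Since $d\eta\,\Theta\simeq-\eta\,d\Theta$, the Euler--Lagrange derivatives are analytic at $X=0$.

At $A=0$ we find $d\Theta=16\,d^4X$, and $d\eta\,d^4X$ is the volume form of the unit $S^5$. The five-form $d(d\eta\,\Theta)$ is therefore $16$ times the volume form, up to orientation. This identifies Eq.~\eqref{wzw} as the WZW term and fixes its normalization. The form $d\eta\,\Theta$ satisfies (C1) and (C2) but not (C3), whereas $-\eta\,d\Theta$ is regular but shift invariant only up to a total derivative. By the uniqueness of $\kappa$ in Theorem~\ref{th2}, no representative satisfies all three conditions.

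\end{document}
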